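\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\qAKh}{qAKh}
\DeclareMathOperator{\FDTC}{FDTC}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\rank}{rank}
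\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Fixed points, fractional Dehn twist coefficients, and quantum annular Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the quantum annular Khovanov homology of every braid closure in the next to top annular grading, away from $q^2=1$. The answer is a direct sum over the Nielsen fixed point classes of the braid. For generic $q$ its dimension counts the fixed points forced by the braid, with no cancellation. The jumps in dimension at roots of unity count Dehn twists, and one of them determines the absolute value of the fractional Dehn twist coefficient to within one. As a corollary we obtain lower and upper bounds on ordinary annular Khovanov homology. The proofs use neither gauge theory nor holomorphic curves.
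\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A basic question about any link homology theory is how much topology can be read off from it. For the knot Floer homology of a fibered knot there is a complete answer near the top Alexander grading. Ni~\cite{Ni} and Ghiggini--Spano~\cite{GS} expressed the next to top summand in terms of the fixed point Floer homology of the monodromy, and Cotton-Clay~\cite{CC} computed fixed point Floer homology from the Nielsen--Thurston normal form. For \emph{annular Khovanov homology} $\AKh$, due to Asaeda, Przytycki, and Sikora~\cite{APS}, the role of fibered knots is played by closed braids. The closure $\widehat\beta$ of an $n$-braid has top annular grading $n$, and the next to top annular grading is $n-2$.

Binns and Hubbard~\cite{BH} bounded the rank of $\AKh(\widehat\beta,n-2)$ from below in terms of the \emph{fractional Dehn twist coefficient} $\FDTC(\beta)$, by passing to link Floer homology in a double branched cover. They observed that the bound can be arbitrarily far from the truth, and asked for an argument intrinsic to Khovanov homology. In this paper we give an intrinsic and exact description of what the next to top grading measures. The description applies to \emph{quantum annular Khovanov homology} $\qAKh$, the deformation due to Beliakova, Putyra, and Wehrli~\cite{BPW}. This invariant depends on a unit $q$ in the coefficient ring, and equals $\AKh$ when $q=1$.

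Throughout, $n\geq 2$ and $\beta$ is an $n$-braid, viewed as a mapping class of the $n$-punctured disk $D_n$. The \emph{fixed point classes} of $\beta$ are the conjugacy classes $[f]$ of its lifts to the universal cover. Each class has an index $\ind(f)\in\Z$, a linking number $\lk(f)$, and a rotation number $\rot(f)$. Nielsen theory also assigns to it a compact surface $S_f$ and a subset $E_f\subset\partial S_f$. Informally, $S_f$ is a neighborhood of the fixed points in the class and $E_f$ is the part of its boundary through which orbits leave; see Section~\ref{sec:top}. We write $R_t$ for the rank one local system in which a loop of total winding number $m$ about the punctures acts by $t^m$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $R$ be a commutative algebra over a field $k$, let $q\in R$ be a unit, and suppose that $1-t$ is a unit, where $t=q^2$. Then for every $n$-braid $\beta$,
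\[
\qAKh(\widehat\beta,n-2;R)\;\cong\;\bigoplus_{[f]}H_*(S_f,E_f;R_t).
\]
Up to an overall shift, the summand $H_d(S_f,E_f;R_t)$ lies in homological grading $d+2\lfloor\rot(f)\rfloor$ and quantum grading $2\lk(f)$.
\end{theorem}

To turn this into a formula for the rank, set
\[
\nu(\beta):=1+\sum_{[f]}|\ind(f)|,\qquad \tau(\beta):=\max\big\{\lceil|\FDTC(\beta)|\rceil-1,\,0\big\}.
\]
Thus $\nu(\beta)-1$ is the number of fixed points forced by $\beta$, counted with multiplicity. Call a class \emph{coherent} if $S_f$ is not a disk and $E_f$ is empty or all of $\partial S_f$. The basic examples are the circles of fixed points inside an annulus in which $\beta$ twists. For a coherent class, $S_f$ is a subsurface of $D_n$, and we let $m_f$ be the greatest common divisor of the numbers of punctures enclosed by its boundary circles.

\begin{theorem}\label{thm:rank}
Let $K$ be a field, let $q\in K^\times$, and suppose that $t=q^2\neq 1$. Then
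\[
\dim_K\qAKh(\widehat\beta,n-2;K)=\nu(\beta)+2\,\#\{\text{coherent }[f]: t^{m_f}=1\}.
\]
In particular:
\begin{enumerate}
\item if $t$ is not a root of unity of order at most $n$, the dimension is $\nu(\beta)$;
\item if $t$ has order exactly $n$, the dimension is $\nu(\beta)+2\tau(\beta)$.
\end{enumerate}
\end{theorem}

So the generic rank counts fixed points, and the jumps count twists. Let $r(\beta)$ be the dimension in case (1), and let $r(\beta)+\delta(\beta)$ be the dimension in case (2).

\begin{corollary}\label{cor:detect}
Quantum annular Khovanov homology detects $\nu(\beta)$ and $\tau(\beta)$. If $\operatorname{ent}(\beta)$ denotes the entropy of the mapping class $\beta$, then
\[
|\FDTC(\beta)|=\lim_{m\to\infty}\frac{\delta(\beta^m)}{2m},\qquad \operatorname{ent}(\beta)=\limsup_{m\to\infty}\frac{\log r(\beta^m)}{m}.
\]
\end{corollary}

Theorem~\ref{thm:main} excludes $q=1$, and we do not obtain an exact formula there. We do obtain bounds on both sides.

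\begin{theorem}\label{thm:classical}
Let $k$ be a field and $\beta$ an $n$-braid.
\begin{enumerate}
\item We have $\dim\AKh(\widehat\beta,n-2;k)\geq\nu(\beta)$. If the characteristic of $k$ is a prime dividing $n$, then $\dim\AKh(\widehat\beta,n-2;k)\geq\nu(\beta)+2\tau(\beta)$.
\item If $\beta$ is pseudo-Anosov and fixes no puncture, then $\dim\AKh(\widehat\beta,n-2;k)\leq n\big(\nu(\beta)+2\tau(\beta)\big)$.
\end{enumerate}
\end{theorem}

The coefficient of $|\FDTC(\beta)|$ in (1) is not an improvement on~\cite{BH}. The new features are the term $\nu(\beta)$ and the converse (2). The converse says that, for these braids, fixed points and boundary twisting are the only sources of large rank. The first inequality is an equality for infinitely many braids; see Section~\ref{sec:examples}.

These results have several predecessors. The graded Euler characteristic of $\qAKh(\widehat\beta,n-2)$ is the trace of the Burau representation. By work of Matsuoka~\cite{Mat} and Fried~\cite{Fri}, this trace is a signed count of fixed points weighted by linking number. Theorem~\ref{thm:rank} says that categorification removes all cancellation from that count. Khovanov and Seidel~\cite{KS} showed that their categorified Burau representation computes intersection numbers of arcs, and Auroux, Grigsby, and Wehrli~\cite{AGW} identified its Hochschild homology with $\AKh(\widehat\beta,n-2)$. Earlier relations between Khovanov homology and monodromy, such as~\cite{HM,BHS,BH}, are inequalities obtained from spectral sequences to Floer theories.

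The proof has two ingredients. First, the Khovanov--Seidel algebra has a one-parameter deformation which describes the partially wrapped Fukaya category of $D_n$, in the sense of Haiden, Katzarkov, and Kontsevich~\cite{HKK}. For $n=3$ this is the relation between Bar-Natan homology and curves used by Kotelskiy, Watson, and Zibrowius~\cite{KWZ}. We observe that quantum Hochschild homology cannot see the deformation when $q^2\neq1$. Beliakova, Putyra, Robert, and Wagner~\cite{BPRW} used quantum traces in a similar spirit to reach knot Floer homology. Second, Hochschild homology of the Fukaya category splits over the lifts of $\beta$. We compute each summand from the action of the lift on the circle at infinity, using the matrix factorization model of Dyckerhoff--Kapranov~\cite{DK} and Igusa--Todorov~\cite{IT}. That such Hochschild groups should be fixed point Floer groups is a well-known expectation; see Kotelskiy~\cite{Kot}. Our answer has the same shape as Cotton-Clay's, but we use no Floer theory.

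\subsection*{Outline} Section~\ref{sec:top} reviews Nielsen theory and the fractional Dehn twist coefficient. Section~\ref{sec:kh} reviews quantum annular Khovanov homology and introduces the deformation. In Section~\ref{sec:single} we compute the contribution of a single lift, and in Section~\ref{sec:sum} we sum over lifts to prove Theorem~\ref{thm:main}. The remaining results are deduced in Section~\ref{sec:rank}. Section~\ref{sec:examples} contains examples and questions.

\section{Topological Background}\label{sec:top}

This section fixes notation and collects the facts about surface homeomorphisms that we need.

\subsection{Lifts of a braid}

Give $D_n$ a hyperbolic metric with geodesic boundary and with cusps at the punctures. Fix a basepoint $*\in\partial D_n$ and a lift $*_0$ to the universal cover. Let $F$ be the deck group, and let $\lk\colon F\to\Z$ be the total winding number about the punctures.

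The universal cover compactifies to a closed disk. Its boundary circle $\Sc$ is the union of the limit set of $F$ and the \emph{boundary lines}, which cover $\partial D_n$. Let $\Omega\subset\Sc$ be the set of all cusps and all lifts of $*$. For a cusp $p$, let $x_p$ be the generator of its stabilizer with $\lk(x_p)=1$. We orient $\Sc$ so that the $x_p$ move points forward.

Represent $\beta$ by a homeomorphism fixing $\partial D_n$ pointwise. Each lift extends over $\Sc$, and we identify lifts with their actions on $\Sc$, which do not depend on the representative. Let $b=b_\beta$ be the lift fixing $*_0$. The set of lifts is $Fb$, and we put $\lk(gb)=\lk(g)$. Every lift $f$ satisfies $fx_pf^{-1}=x_{fp}$.

Identify the universal cover of $\Sc$ with $\R$, with deck transformation $z(x)=x+1$, and let $\tO\subset\R$ be the preimage of $\Omega$. The group $F$ is freely generated by $n$ of the $x_p$, and the others are conjugate to these. So the action of $F$ lifts uniquely to $\R$ in such a way that each $x_p$ has a fixed point. Lift $b$ so that it fixes the points above $*_0$. The relation $bx_pb^{-1}=x_{bp}$ persists, because both sides have fixed points. We obtain an action of $F\rtimes B_n$ on $\R$ which commutes with $z$ and preserves $\tO$. We write $\rot(f)$ for the translation number of $f$ on $\R$.

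\subsection{Fixed point classes}

The $F$-conjugacy class of a lift $f$ is a fixed point class of $\beta$, possibly empty. Its index $\ind(f)$ is computed on the compact surface obtained by replacing the punctures with boundary circles. Let $Z_f\subset F$ be the centralizer of $f$, and let $\Lambda_f\subset\Sc$ be the limit set of $Z_f$. We use the following classical theorem.

\begin{theorem}[Nielsen]\label{thm:nielsen}
Let $f$ be a lift of $\beta$. Then $Z_f$ is finitely generated, and the following hold.
\begin{enumerate}
\item If $f$ has no fixed point on $\Sc$, then $Z_f$ is trivial and $\ind(f)=1$.
\item Otherwise, $f$ fixes $\Lambda_f$ pointwise. Each component of $\Sc\setminus\Lambda_f$ either is a boundary line fixed pointwise, or contains a discrete, possibly empty, set of fixed points which are alternately attracting and repelling. These attracting points form a finite number $a_f$ of $Z_f$-orbits, and
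\[\ind(f)=1-\rank Z_f-a_f.\]
\item If $Z_f$ is not cyclic, it is the fundamental group of a subsurface of $D_n$ bounded by homotopically non-trivial curves.
\end{enumerate}
\end{theorem}

See~\cite{Nie}, and~\cite{HT} for modern proofs. Part (3) is in~\cite{JS}. The indices can also be read off from the description of the fixed point classes of the normal form in~\cite{JG}. Case (1) is an isolated fixed point with non-trivial rotation. A non-empty class in case (2) is a fixed point, circle, or subsurface, and $a_f$ is the number of unrotated unstable prongs leaving it.

\begin{definition}\label{def:pair}
In case (1), let $(S_f,E_f)=(D^2,\partial D^2)$. In case (2), let $S_f$ be a compact core of the cover of $D_n$ with fundamental group $Z_f$. Its boundary circles correspond to the $Z_f$-orbits of components of $\Sc\setminus\Lambda_f$ and of cusps in $\Lambda_f$. The set $E_f\subset\partial S_f$ consists of:
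\begin{itemize}
\item the whole circle, for a cusp, and for a component without fixed points on which $f$ moves forward;
\item one point for each $Z_f$-orbit of attracting fixed points outside $\Lambda_f$, placed on the corresponding circle;
\item one point on the circle corresponding to a boundary line fixed pointwise.
\end{itemize}
\end{definition}

A lift fixing $g*_0$ equals $gbg^{-1}$. Hence the last item occurs only for the class of $b$, and then exactly once. Theorem~\ref{thm:nielsen} gives
\begin{equation}\label{eq:euler}
\chi(S_f,E_f)=\ind(f)\ \text{ for }[f]\neq[b],\qquad \chi(S_b,E_b)=\ind(b)-1.
\end{equation}
Since $Z_b$ contains the stabilizer of a boundary line, $\ind(b)\leq0$. Therefore
\begin{equation}\label{eq:nu}
\sum_{[f]}|\chi(S_f,E_f)|=\nu(\beta).
\end{equation}

Let $\widetilde S_f$ be the universal cover of $S_f$ and $\widetilde E_f$ the preimage of $E_f$. In case (2), let $\Pi_f$ be the set whose elements are the points of $\Omega$ fixed by $f$, together with the components of $\Sc\setminus\operatorname{Fix}(f)$ on which $f$ moves forward. We call the latter \emph{forward intervals}.

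\begin{lemma}\label{lem:pi}
In case (2), there is a $Z_f$-equivariant bijection $\Pi_f\cong\pi_0(\widetilde E_f)$, and every forward interval meets $\Omega$.
\end{lemma}

\begin{proof}
If $Z_f$ is non-trivial, each component of $\Sc\setminus\Lambda_f$ has infinite cyclic stabilizer, so its fixed points, if any, accumulate at both ends. Thus a forward interval either is a whole component of $\Sc\setminus\Lambda_f$, or has an attracting point outside $\Lambda_f$ as its forward endpoint. If $Z_f$ is trivial, only the second case occurs. Each such attracting point ends exactly one forward interval. A cusp $p$ is fixed exactly when $x_p\in Z_f$. The fixed lifts of $*$, if any, form a single free $Z_f$-orbit. Comparing with Definition~\ref{def:pair} gives the bijection.

An open interval containing no cusp lies in a boundary line. A lift preserving a boundary line acts on it as a deck transformation, so a forward interval of this kind is the whole line, and contains lifts of $*$.
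\end{proof}

\subsection{Fractional Dehn Twist Coefficients}

Let $\ell$ be the boundary line through $*_0$, let $\partial\in F$ be the generator of its stabilizer with $\lk(\partial)=n$, and let $J=\Sc\setminus\overline{\ell}$. The lift $b$ commutes with $\partial$ and acts on the line $J$. Let $\rho$ be its translation number on $J$, normalized so that $\partial$ has translation number $1$. Malyutin's description of the fractional Dehn twist coefficient~\cite{Mal} gives $|\FDTC(\beta)|=|\rho|$.

Recall that $[f]$ is coherent if $Z_f$ is non-trivial and $E_f$ is $\emptyset$ or $\partial S_f$. Let $m_f\geq0$ generate $\lk(Z_f)$.

\begin{lemma}\label{lem:coherent}
If $[f]$ is coherent, then $S_f$ can be taken to be a subsurface of $D_n$, and $1\leq m_f\leq n$. The coherent classes with $m_f=n$ are those for which $S_f$ is a collar of $\partial D_n$. There are exactly $\tau(\beta)$ of them.
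\end{lemma}

\begin{proof}
If $Z_f$ is not cyclic, Theorem~\ref{thm:nielsen}(3) realizes $S_f$ as a subsurface with at least two inner boundary circles. Each of these encloses at least $1$ and fewer than $n$ punctures, so $1\leq m_f<n$. If $Z_f$ is generated by some $x_p$, then $m_f=1$.

Suppose that $Z_f$ is generated by a hyperbolic element $g$, with closed geodesic $\gamma$. Coherence says that $f$ moves the two components of $\Sc\setminus\Lambda_f$ in the same cyclic direction, whereas $g$ moves them in opposite cyclic directions. If a lift $\gamma'$ of $\gamma$ crossed the axis of $g$, so would each of the lifts $f^j\gamma'$ of $\gamma$. These lie in distinct $\langle g\rangle$-orbits: if $f^j\gamma'=g^i\gamma'$ with $j\neq0$, then one endpoint forces $ij>0$ and the other forces $ij<0$. But $\gamma$ has finitely many self-crossings. So $\gamma$ is simple. It encloses $m_f$ punctures, and $m_f=n$ exactly when $\gamma=\partial D_n$.

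It remains to count the classes in this last case. The lifts commuting with $\partial$ are the $f_j=\partial^jb$. They are pairwise non-conjugate, as $\lk(f_j)=jn$. The translation number of $f_j$ is $j$ on $\ell$ and $j+\rho$ on $J$, and it vanishes exactly when $f_j$ has a fixed point on the line in question. So $f_j$ is coherent with $Z_{f_j}=\langle\partial\rangle$ exactly when $j$ and $j+\rho$ are non-zero and of opposite signs. There are $\tau(\beta)$ such integers $j$.
\end{proof}

\section{Khovanov Homology Preliminaries}\label{sec:kh}

In this section we recall the algebraic description of the next to top grading, and show that it is unchanged by a deformation of the underlying algebra. We fix a field $k$.

\subsection{The Khovanov--Seidel algebra and its deformation}

Consider the quiver with vertices $0,\dots,n-1$, with arrows $u_j\colon j-1\to j$ and $v_j\colon j\to j-1$ for $1\leq j\leq n-1$, and with a loop $h_n$ at the vertex $n-1$. Give $u_j$ and $v_j$ the color $j$, and $h_n$ the color $n$. Let $\hA$ be the quotient of the path algebra over $k$ by all products of two arrows of different colors. We write $e_j$ for the idempotents, and compose paths like functions. We grade $\hA$ by \emph{weight}: $u_j$ and $h_n$ have weight $1$, and $v_j$ has weight $0$.

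Put $h_j=u_jv_j+v_ju_j$ for $j<n$, and $h=h_1+\dots+h_n$. These elements are central, and $\hA$ is free over $k[h]$. Indeed, $e_0\hA e_0$ and $e_{j\pm1}\hA e_j$ are free of rank one, while for $j\geq1$ the algebra $e_j\hA e_j=k[h_j,h_{j+1}]/(h_jh_{j+1})$ is free of rank two. The quotient
\[A:=\hA/(h)\]
is the Khovanov--Seidel algebra with $n$ vertices~\cite{KS}. The usual presentation is obtained by eliminating $h_n$ and replacing $u_j$ by $(-1)^ju_j$.

For $1\leq i\leq n-1$, let $\hT_i$ be the cone of the multiplication map
\[\hA e_i\otimes_{k[h]}e_i\hA\longrightarrow\hA,\]
and let $\hT_i^{-1}=\Hom_{\hA}(\hT_i,\hA)$. The reduction of $\hT_i$ modulo $h$ is the complex that Khovanov and Seidel assign to the generator $\sigma_i$, and they show that it is invertible. By the graded Nakayama lemma, $\hT_i^{-1}$ is inverse to $\hT_i$ in the derived category of bimodules.

Given a braid word for $\beta$, let $\hM_\beta$ be the corresponding tensor product of the $\hT_i^{\pm1}$. It is a bounded complex of graded bimodules, free over $k[h]$, on which the left and right actions of $h$ agree. The quotient $M_\beta=\hM_\beta/h\hM_\beta$ is the Khovanov--Seidel complex of $\beta$.

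\subsection{Quantum annular Khovanov homology}

Let $R$ be a commutative $k$-algebra and $t\in R$ a unit. Suppose that $B$ is a graded algebra and $M$ is a complex of graded bimodules. Let $M_t$ be $M\otimes R$, with the left action of elements of weight $w$ multiplied by $t^w$. With $B^e=B\otimes B^{\mathrm{op}}$, put
\[\HH^t(B,M):=H_*\big(B\Lotimes_{B^e}M_t\big).\]

Beliakova, Putyra, and Wehrli~\cite{BPW} construct $\qAKh$ as the quantum Hochschild homology of the Chen--Khovanov tangle invariant. In annular grading $n-2$ the Chen--Khovanov algebra is $A$~\cite[Section 3]{CK}, and the invariant of a braid is $M_\beta$. Thus, up to a grading shift,
\begin{equation}\label{eq:def}
\qAKh(\widehat\beta,n-2;R)=\HH^{t}(A,M_\beta),\qquad t=q^2.
\end{equation}
The reader may take this as the definition. In~\cite{BPW} a path of length $l$ is twisted by $q^{l}$. That automorphism differs from ours by conjugation with $\sum_j q^je_j$, so the twisted bimodules are isomorphic, and the quantum grading is twice the weight.

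The group~\eqref{eq:def} is computed by a finite complex of finitely generated free $\Z[q^{\pm1}]$-modules, base changed to $R$. At $q=1$ it is $\AKh(\widehat\beta,n-2;R)$~\cite{AGW,BPW}.

Conventions in the literature differ by replacing $\beta$ with its mirror or inverse, and $q$ with $q^{-1}$. These changes do not affect Theorem~\ref{thm:rank} or its consequences. In Theorem~\ref{thm:main} we use the conventions that arise in Section~\ref{sec:sum}.

\subsection{Removing the deformation parameter}

The next lemma is the only place where the hypothesis on $1-t$ is used in the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:localize}
If $1-t$ is a unit, then $\HH^t(A,M_\beta)\cong\HH^t(\hA,\hM_\beta)$.
\end{lemma}

\begin{proof}
The element $c=h\otimes1-1\otimes h$ is a central non-zero-divisor in $\hA^e$, and it annihilates the bimodule $\hA$. Let $C=\hA^e/(c)$. On $(\hM_\beta)_t$ the element $c$ acts as $(t-1)h$. This map is injective with cokernel $(M_\beta)_t$, so $C\Lotimes_{\hA^e}(\hM_\beta)_t\simeq(M_\beta)_t$. Next, $h$ is a non-zero-divisor on both $C$ and $\hA$, and $C/(h)=A^e$. So $\hA\Lotimes_CA^e\simeq A$. Therefore
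\[
\hA\Lotimes_{\hA^e}(\hM_\beta)_t\;\simeq\;\hA\Lotimes_C(M_\beta)_t\;\simeq\;A\Lotimes_{A^e}(M_\beta)_t.\qedhere
\]
\end{proof}

At $t=1$ we have only an inequality.

\begin{lemma}\label{lem:upper}
Over $k$, we have $\dim\HH^1(A,M_\beta)\leq n\dim\HH^1(\hA,\hM_\beta)$.
\end{lemma}

\begin{proof}
The complex $Q=\hA\Lotimes_{\hA^e}A^e$ is the Koszul complex of the pair $(h,h)$ on $\hA$. Its homology is $A$ in degrees $0$ and $1$, so there is an exact triangle $A[1]\to Q\to A\xrightarrow{\,x\,}A[2]$ of $A$-bimodules. The algebra $A$ is quasi-hereditary with $n$ simple modules, so its global dimension is at most $2n-2$~\cite{DR}. The same bound holds for its projective dimension as a bimodule~\cite{Hap}. Hence $x^n\in\Ext^{2n}_{A^e}(A,A)$ vanishes.

Let $x$ act on the finite-dimensional space $V=\HH^1(A,M_\beta)$. As $x^n=0$, we have $\dim V\leq n\dim\coker x$. Tensoring the triangle with $M_\beta$ gives
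\[2\dim\coker x=\dim\ker x+\dim\coker x=\dim\HH^1(\hA,M_\beta).\]
Finally, $M_\beta$ is the cone of $h$ on $\hM_\beta$, so $\dim\HH^1(\hA,M_\beta)\leq2\dim\HH^1(\hA,\hM_\beta)$.
\end{proof}

\section{The contribution of a single lift}\label{sec:single}

In this section we compute the trace of one lift of $\beta$ on a category of arcs in the universal cover. We use the following model for that category; compare~\cite{DK,IT}.

\begin{definition}
An object of the dg category $\cD$ is a strictly increasing sequence $X=(X_i)_{i\in\Z}$ in $\tO$ with $X_{i+2}=zX_i$. A morphism $X\to Y$ of degree $m$ is a sequence $(\phi_i)$ in $k$ such that $\phi_{i+2}=\phi_i$, and $\phi_i=0$ unless $X_i\leq Y_{i+m}$. For $\phi$ of degree $m$, composition and the differential are given by
\[(\psi\phi)_i=\psi_{i+m}\phi_i,\qquad(d\phi)_i=\phi_i-(-1)^m\phi_{i+1}.\]
\end{definition}

Thus $\cD$ is a category of matrix factorizations of $z$ over the poset $\tO$. For $x<y<zx$ we write $(x,y)$ for the object with $X_0=x$ and $X_1=y$. We picture it as the arc joining the corresponding points of $\Sc$. Reindexing a sequence by one gives its shift, by way of the closed isomorphism $\phi_i=(-1)^i$.

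Every increasing homeomorphism $f$ of $\R$ that commutes with $z$ and preserves $\tO$ acts strictly on $\cD$. Let $\Tr_*(f)$ be the Hochschild homology of $\cD$ with coefficients in the bimodule $\Hom(-,f-)$. Homeomorphisms commuting with $f$ act on $\Tr_*(f)$. Since $\Hom^m(X,zY)=\Hom^{m+2}(X,Y)$, we have, equivariantly,
\begin{equation}\label{eq:shift}
\Tr_{d+2}(zf)=\Tr_d(f).
\end{equation}
The goal of this section is the following.

\begin{proposition}\label{prop:trace}
For every lift $f$ of $\beta$ there is an isomorphism of $Z_f$-modules
\[\Tr_d(f)\cong H_{d+1-2\lfloor\rot(f)\rfloor}(\widetilde S_f,\widetilde E_f;k).\]
Both sides are concentrated in a single degree.
\end{proposition}

\subsection{Morphisms between arcs}

Write $X\preceq Y$ if $X_i\leq Y_i<X_{i+1}$ for all $i$. Whenever $X_i\leq Y_i$ for all $i$, we call the closed degree zero morphism with all $\phi_i=1$ \emph{canonical}. A composite of canonical morphisms is canonical.

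\begin{lemma}\label{lem:hom}
\begin{enumerate}
\item The group $H^m\Hom(X,Y)$ is $k$ if $X_i\leq Y_{i+m}<X_{i+1}$ for all $i$, and is zero otherwise. In particular, $H^0\Hom(X,Y)\neq0$ exactly when $X\preceq Y$, and it is then spanned by the canonical morphism.
\item For $a<x<y<za$, the cone of the canonical morphism $(a,x)\to(a,y)$ is equivalent to $(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_i$ be the least $m$ with $X_i\leq Y_{i+m}$. Then $m_{i+2}=m_i$ and $|m_0-m_1|\leq1$. The complex $\Hom(X,Y)$ is $k^2\to k^2\to\cdots$ if $m_0=m_1$, and $k\to k^2\to\cdots$ otherwise. Every differential has rank one. So the complex is acyclic unless $m_0=m_1=m$, in which case its cohomology is $k$ in degree $m$. This proves (1). For (2), cancel the identity component $a\to a$ in the cone by Gaussian elimination.
\end{proof}

Geometrically, (1) says that there are no morphisms between disjoint arcs. Between two arcs with a common endpoint there is one morphism, in the direction of forward rotation about that endpoint.

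\subsection{A simplicial model}

For the next three lemmas, $f$ is a lift of $\beta$ multiplied by a power of $z$. Suppose that $f\omega<z\omega$ for all $\omega\in\tO$, and that $a\in\tO$ satisfies $a\leq fa$. Put
\[L=\tO\cap(a,za),\qquad a_+=fa,\qquad a_-=f^{-1}za,\qquad P_x=(a,x)\ \text{ for }x\in L.\]
Let $N$ be the simplicial complex whose simplices are the finite subsets $s\subset L$ with $\max s\leq f(\min s)$. It contains the full simplex $N_+$ on $\{x\in L:x\leq a_+\}$ and the full simplex $N_-$ on $\{x\in L:x\geq a_-\}$. Both are empty if $fa=a$, and both are non-empty otherwise.

\begin{lemma}\label{lem:model}
\begin{enumerate}
\item There is a spectral sequence converging to $\Tr_*(f)$ whose second page has two rows, $H_*(N,N_+\cup N_-)$ and $H_{*-1}(N_+\cap N_-)$. A vertex $x$ in the first row is represented by a generator of $H^0\Hom(P_x,fP_x)$, and in the second by a generator of $H^{-1}\Hom(P_x,fP_x)$.
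\item The components of $N$ are acyclic. Two vertices $x<y$ lie in the same component exactly when they lie in the same component of $\{f>\mathrm{id}\}\subset\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hom}, the assignment $x\mapsto P_x$, together with the canonical morphisms, is a cohomologically fully faithful dg functor from the linearization of the poset $L$ to $\cD$. Its image generates $\cD$ under shifts and cones. By Morita invariance~\cite{Kel}, $\Tr_*(f)$ is the homology of the Hochschild complex
\[\bigoplus_{x_0<\dots<x_r}\Hom(P_{x_r},fP_{x_0}).\]
Take cohomology of the $\Hom$ complexes first. For $x\leq y$ in $L$, Lemma~\ref{lem:hom} shows that $\Hom(P_y,fP_x)$ has cohomology
\begin{itemize}
\item $k$ in degree $0$ if $a_+<y\leq fx$ and $x<a_-$,
\item $k$ in degree $-1$ if $a_-\leq x$ and $y\leq a_+$,
\end{itemize}
and none otherwise. Composition with a canonical morphism takes generators to generators whenever the target group is non-zero. So the two rows of the first page are the simplicial chain complexes of $(N,N_+\cup N_-)$ and of $N_+\cap N_-$. This proves (1).

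In a finite full subcomplex of $N$, the link of the least vertex $x$ is the simplex on the vertices in $(x,fx]$. So $x$ is either isolated or can be collapsed away. By induction and passage to the limit, $N$ has no homology in positive degrees. The two ends of an edge lie in one component of $\{f>\mathrm{id}\}$. Conversely, if $x<y$ lie in one such component, the points $x,fx,f^2x,\dots$ eventually reach or pass $y$, and this gives a path from $x$ to $y$.
\end{proof}

\begin{lemma}\label{lem:forward}
Suppose that $f$ has a fixed point in $\R$ and that $\Pi_f\neq\emptyset$. Then $\Tr_*(f)$ is concentrated in degree $0$, where it is $Z_f$-equivariantly isomorphic to the kernel of the augmentation $k[\Pi_f]\to k$.
\end{lemma}

\begin{proof}
For $\omega\in\tO$ with $\omega\leq f\omega$, let $[\omega]\in\Pi_f$ be the corresponding element. Note that
\begin{equation}\label{eq:same}
\omega\leq\omega'\leq f\omega\quad\Longrightarrow\quad[\omega']=[\omega].
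\end{equation}
By Lemma~\ref{lem:pi} every element of $\Pi_f$ has this form. In particular we can choose $a$ with $a\leq fa$.

Since $f$ has a fixed point, $f<z$ and $a_+<a_-$, so the second row in Lemma~\ref{lem:model} vanishes. If $fa=a$, the components of $N$ correspond to $\Pi_f\setminus\{[a]\}$. If $fa>a$, there are two further components, one at each end of $L$, which contain $N_+$ and $N_-$ and contribute nothing to relative homology. In both cases $\Tr_*(f)$ is concentrated in degree $0$. It has a basis consisting of the canonical morphisms $P_x\to fP_x$, with one $x$ for each element $[x]\neq[a]$ of $\Pi_f$.

To identify the action of $Z_f$, we define a map that does not involve $a$. For $\phi\colon X\to fX$ of degree zero, let
\[\str(\phi)=\phi_0[X_0]-\phi_1[X_1]\in k[\Pi_f].\]
Let $\str$ vanish on all other Hochschild chains of $\cD$. We check that it kills boundaries. If $\phi\colon X\to fX$ has degree $-1$, then $\str(d\phi)=(\phi_0+\phi_1)([X_0]-[X_1])$. This vanishes, since $\phi_i\neq0$ implies $X_{i-1}<X_i\leq fX_{i-1}$, and~\eqref{eq:same} applies. Next, let $\phi\colon X\to Y$ have degree $m$ and $\psi\colon Y\to fX$ have degree $-m$. If $\psi_{i+m}\phi_i\neq0$, then $X_i\leq Y_{i+m}\leq fX_i$, so $[X_i]=[Y_{i+m}]$. Hence $\str(\psi\phi)=(-1)^m\str(f(\phi)\psi)$.

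So $\str$ is defined on $\Tr_0(f)$, and it is visibly $Z_f$-equivariant. It sends our basis to the elements $[a]-[x]$, which form a basis for the kernel of the augmentation.
\end{proof}

\begin{lemma}\label{lem:rotation}
Suppose that $f$ has no fixed point in $\R$ and that $\omega<f\omega<z\omega$ for all $\omega\in\tO$. Then $\Tr_*(f)$ is one-dimensional and lies in degree $1$. If $z^{-1}f$ has a fixed point in $\R$, then $Z_f$ acts trivially on it.
\end{lemma}

\begin{proof}
Choose any $a\in\tO$. By Lemma~\ref{lem:model}, the complexes $N$, $N_+$, and $N_-$ are non-empty, connected, and acyclic. If $a_+<a_-$, then $N_+$ and $N_-$ are disjoint, the first row is $k$ in degree $1$, and the second row vanishes. If $a_-\leq a_+$, then $N_+\cap N_-$ is a non-empty simplex, the first row vanishes, and the second row is $k$ in degree $1$. This proves the first claim.

Now suppose that $f_0=z^{-1}f$ has a fixed point, so that all powers of $f_0$ move points by less than $1$. Let $\cX$ be the set of objects $X$ with $X_i\leq fX_{i-1}$ for all $i$. For $X\in\cX$, let $\eta_X\colon X\to fX$ be the closed morphism of degree $-1$ with components $(-1)^i$. We have $f^2a>za$, so $a_-\leq a_+$, and $\Tr_1(f)$ is generated by $\eta_{P_x}$ for $x=a_+$. An element $g\in Z_f$ sends $\eta_X$ to $\eta_{gX}$. So it suffices to show that all the $\eta_X$ are homologous.

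Suppose first that $X,Y\in\cX$ satisfy $X_i\leq Y_i\leq fX_{i-1}$ for all $i$. Let $u\colon X\to Y$ be canonical, and let $\eta\colon Y\to fX$ have degree $-1$ and components $(-1)^i$. Both are closed, and $\eta u=\eta_X$ while $f(u)\eta=\eta_Y$. So $\eta_X$ and $\eta_Y$ are homologous.

Next suppose only that $X_i\leq Y_i$ for all $i$. Define objects $X^{(j)}$ for $j\geq0$ by $X^{(j)}_i=\min\{f^jX_{i-j},Y_i\}$. Since $X,Y\in\cX$, we have $X^{(j)}_i\leq X^{(j+1)}_i\leq fX^{(j)}_{i-1}$. So these objects lie in $\cX$, and the previous paragraph applies to consecutive ones. We have $X^{(0)}=X$. Also $f^jX_{i-j}=f_0^jX_{i+j}$ tends to infinity with $j$, so $X^{(j)}=Y$ for large $j$.

Finally, the termwise minimum of any two elements of $\cX$ lies in $\cX$, which reduces the general case to this one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
By~\eqref{eq:shift} we may multiply $f$ by a power of $z$ so that $0\leq\rot(f)<1$.

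If $f$ has no fixed point on $\Sc$, then $\mathrm{id}<f<z$. Lemma~\ref{lem:rotation} gives $k$ in degree $1$, which matches $H_2(D^2,\partial D^2)$.

Otherwise $f$ has a fixed point in $\R$. The surface $\widetilde S_f$ and the components of $\widetilde E_f$ are contractible. If $\Pi_f\neq\emptyset$, then by Lemma~\ref{lem:pi} the homology of the pair is the kernel of $k[\Pi_f]\to k$, in degree $1$. This matches Lemma~\ref{lem:forward}. If $\Pi_f=\emptyset$, the homology of the pair is the trivial module $k$ in degree $0$. In this case $z^{-1}\omega<f\omega<\omega$ for all $\omega\in\tO$. Lemma~\ref{lem:rotation}, applied to $zf$, shows that $\Tr_*(f)$ is the trivial module $k$ in degree $-1$.
\end{proof}

\section{Summing over lifts}\label{sec:sum}

In this section we prove the following, for every unit $t$, including $t=1$.

\begin{proposition}\label{prop:deformed}
There is an isomorphism
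\[\HH^t(\hA,\hM_\beta)\cong\bigoplus_{[f]}H_*(S_f,E_f;R_t).\]
Up to an overall shift, $H_d(S_f,E_f;R_t)$ lies in homological degree $d+2\lfloor\rot(f)\rfloor$ and weight $\lk(f)$.
\end{proposition}

Let $\cW$ be the orbit category of $\cD$ by $F$. It has the same objects as $\cD$, and
\[\Hom_\cW(X,Y)=\bigoplus_{g\in F}\Hom_\cD(X,gY),\]
where the summand indexed by $g$ has weight $\lk(g)$. Since $b_\beta$ normalizes $F$ and preserves $\lk$, it acts on $\cW$, preserving weights. We first identify $\cW$ with $\hA$, and then $b_\beta$ with $\hM_\beta$.

\subsection{Identifying the algebra}

Let $\alpha_0,\dots,\alpha_{n-1}$ be the standard chain of arcs in $D_n$. Here $\alpha_0$ joins $*$ to the first puncture, and $\alpha_j$ joins the $j$th puncture to the next one. The lifts of these arcs form a tree with vertex set $\Omega$.

\begin{lemma}\label{lem:algebra}
There are objects $Q_j$ of $\cW$, lying over the arcs $\alpha_j$, which generate $\cW$ under shifts and cones. The cohomology of $\End_\cW(\bigoplus_jQ_j)$ is $\hA$, concentrated in degree zero, and the arrows are canonical morphisms.
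\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hom}(2), any two sides of a triangle with vertices in $\Omega$ generate the third. The tree is connected, so its edges generate everything.

Edges of the tree do not cross. By Lemma~\ref{lem:hom}(1), a basis for the morphisms between them is given by forward rotations about common vertices. Rotations about one vertex compose to a rotation. Non-trivial rotations about different vertices compose to zero, because the source and target are then disjoint.

A lift of $*$ meets exactly one edge. At a cusp $p$ over the $j$th puncture with $j<n$, the lifts of $\alpha_{j-1}$ and $\alpha_j$ alternate. The rotations from one edge to the next are the arrows $u_j$ and $v_j$. Their composite is the canonical morphism $X\to x_pX$, which has weight $1$, and has degree $0$ because $x_p$ fixes the points of $\tO$ above $p$. At a cusp over the last puncture all edges are lifts of $\alpha_{n-1}$, and the rotation from one to the next is the loop $h_n$.

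Choose the $Q_j$ inductively, reindexing and translating by $F$ so that $v_j$ has degree $0$ and weight $0$. Then $u_j$ has degree $0$ and weight $1$, all arrows are canonical morphisms, and the algebra is $\hA$.
\end{proof}

A dg algebra with cohomology in degree zero is formal. So $\cW$ is Morita equivalent to $\hA$, compatibly with weights, and $Q_j$ corresponds to $e_j\hA$. The central element $h$ gives a natural endomorphism $h_Y$ of each object $Y$ in the cohomology category of $\cW$.

\begin{lemma}\label{lem:h}
Suppose that $Y$ lies over an embedded arc in $D_n$ with distinct endpoints. Then $h_Y$ is the sum of the canonical morphisms $Y\to x_pY$, as $p$ ranges over the endpoints of $Y$ that are cusps.
\end{lemma}

\begin{proof}
For edges of the tree this is the definition of $h$. In general, distinct lifts of the arc do not cross and do not share a lift of $*$. If they share a cusp $p$, they differ by a power of $x_p$. So the stated morphisms span the endomorphisms of $Y$ of degree $0$ and weight $1$.

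To find the coefficient of $Y\to x_pY$, choose an edge $X$ of the tree which ends at $p$ and precedes $Y$ there. Index it so that there is a non-zero canonical morphism $u\colon X\to Y$. By naturality, $h_Yu=uh_X$. Compare the components in $H^0\Hom_\cD(X,x_pY)=k$. The right side gives the canonical morphism, and the left side gives the canonical morphism times the coefficient. So the coefficient is $1$.
\end{proof}

\subsection{Identifying the braid action}

\begin{lemma}\label{lem:braid}
Under the Morita equivalence of Lemma~\ref{lem:algebra}, the bimodule $\Hom_\cW(-,b_\beta-)$ corresponds to $\hM_\beta$, up to a shift of degree and weight.
\end{lemma}

\begin{proof}
It suffices to treat $\beta=\sigma_i$. The functor $-\otimes\hT_i$ sends $Q_j$ to the cone of $\Hom(Q_i,Q_j)\otimes_{k[h]}Q_i\to Q_j$. This cone is $Q_j$ if $|i-j|\geq2$, and is a shift of $Q_i$ if $j=i$. If $j=i\pm1$, it is the cone of the arrow $Q_i\to Q_j$. By Lemma~\ref{lem:hom}(2), that cone lies over the arc obtained by sliding the end of $\alpha_j$ along $\alpha_i$. The slide always has the same handedness, since arrows are forward rotations. So in every case the cone lies over the image of $\alpha_j$ under one fixed half twist about $\alpha_i$. We take $\sigma_i$ to be that half twist, and we read braid words from left to right.

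Let $\Theta$ be the composite of $b_{\sigma_i}$ with the inverse of $-\otimes\hT_i$. We have shown that $\Theta Q_j$ is a shift of $Q_j$ for each $j$. The groups $\Hom(Q_j,Q_{j\pm1})$ are non-zero, lie in degree zero, and have weights bounded below. As $\Theta$ is an equivalence, the shifts therefore do not depend on $j$, and we may remove them. The bimodule of $\Theta$ then has cohomology only in degree zero, and that cohomology is free of rank one as a right module. So $\Theta$ is given by a graded automorphism $\theta$ of $\hA$ fixing the idempotents.

For weight reasons, $\theta$ rescales each $u_j$ and $v_j$. It also rescales $h_n$, since $\theta(h_n)$ must annihilate the other arrows. Hence $\theta(h_j)=\lambda_jh_j$ for some scalars $\lambda_j$.

The functor $-\otimes\hT_i$ commutes with $h$, because the two actions of $h$ on $\hT_i$ agree. The functor $b_{\sigma_i}$ preserves canonical morphisms, so by Lemma~\ref{lem:h} it takes $h_{Q_j}$ to $h_{b_{\sigma_i}Q_j}$. Thus $\theta(h)=h$, and every $\lambda_j$ equals $1$. An automorphism that rescales each $u_j$ and $v_j$ by reciprocal factors, and fixes $h_n$, is conjugation by a linear combination of the idempotents. So $\theta$ is inner, and $\Theta$ is isomorphic to the identity bimodule.
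\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deformed}]
By Lemmas~\ref{lem:algebra} and~\ref{lem:braid}, we must compute the Hochschild homology of $\cW$ with coefficients in $U=\Hom_\cW(-,b-)_t$.

We use the usual formula for a crossed product; compare~\cite{Lor}. A $\cW$-bimodule is a $\cD$-bimodule with a compatible action of $F\times F$. The diagonal bimodule of $\cW$ is induced from the diagonal bimodule of $\cD$, with its action of the diagonal subgroup $F$. Therefore
\[\cW\Lotimes_{\cW^e}U\;\simeq\;k\Lotimes_{k[F]}\big(\cD\Lotimes_{\cD^e}U\big),\]
where $F$ acts by conjugation. As a $\cD$-bimodule,
\[U=\bigoplus_{f\in Fb}\Hom_\cD(-,f-)\otimes R,\]
and the summand indexed by $f$ has weight $\lk(f)$. An element $g\in F$ carries this summand to the one indexed by $gfg^{-1}$. It does so by its action on $\cD$, multiplied by $t^{\lk(g)}$.

By Proposition~\ref{prop:trace}, each $\Tr_*(f)$ is concentrated in one degree. Shapiro's lemma now gives
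\[\HH^t(\hA,\hM_\beta)\cong\bigoplus_{[f]}H_*\big(Z_f;\Tr_*(f)\otimes R_t\big).\]
Since $Z_f=\pi_1(S_f)$ and $H_*(\widetilde S_f,\widetilde E_f;k)$ is concentrated in one degree, we also have
\[H_*(S_f,E_f;R_t)\cong H_*\big(Z_f;H_*(\widetilde S_f,\widetilde E_f;k)\otimes R_t\big).\]
Proposition~\ref{prop:trace} identifies these groups, with the stated degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Equation~\eqref{eq:def}, Lemma~\ref{lem:localize}, and Proposition~\ref{prop:deformed}.
\end{proof}

\section{Rank formulas and rank bounds}\label{sec:rank}

We now deduce the remaining results of the introduction. They all rest on one calculation.

\begin{lemma}\label{lem:dim}
For every field $K$ and every $t\in K^\times$,
\[\sum_{[f]}\dim_KH_*(S_f,E_f;K_t)=\nu(\beta)+2\,\#\{\text{coherent }[f]:t^{m_f}=1\}.\]
\end{lemma}

\begin{proof}
If $Z_f$ is trivial, then $S_f$ is a disk and $E_f$ is either its boundary or a non-empty finite set. The dimension is then $|\chi(S_f,E_f)|$.

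Otherwise $\chi(S_f,E_f)\leq0$. The group $H_0$ is one-dimensional if $E_f=\emptyset$ and the local system is trivial, and is zero otherwise. The group $H_2$ is one-dimensional if $E_f=\partial S_f$ and the local system is trivial, and is zero otherwise. So the total dimension is $|\chi(S_f,E_f)|+2$ if $[f]$ is coherent and $t^{m_f}=1$, and is $|\chi(S_f,E_f)|$ in all other cases. Now apply Equation~\eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The formula follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:dim}. By Lemma~\ref{lem:coherent}, a coherent class has $1\leq m_f\leq n$. In case (1), no coherent class has $t^{m_f}=1$. In case (2), those that do are the $\tau(\beta)$ classes with $m_f=n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:detect}]
By Theorem~\ref{thm:rank}, $r(\beta)=\nu(\beta)$ and $\delta(\beta)=2\tau(\beta)$. The first limit follows from $\FDTC(\beta^m)=m\FDTC(\beta)$. The second is Jiang's theorem~\cite{Jia} that the sum of the absolute values of the indices of the iterates of a surface homeomorphism has exponential growth rate equal to the entropy of its mapping class.
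\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
The dimension of the homology of a finite free complex can only increase under specialization. Specializing from $k(q)$ to $q=1$ gives the first inequality.

Suppose that $k$ has characteristic $p$ dividing $n$. Let $\zeta$ be a primitive $p$th root of unity if $p$ is odd, and a primitive fourth root of unity if $p=2$. Then $t=\zeta^2$ has order $p$, so $t^n=1$. By Theorem~\ref{thm:rank} and Lemma~\ref{lem:coherent}, the dimension over $\Q(\zeta)$ at $q=\zeta$ is at least $\nu(\beta)+2\tau(\beta)$. Specializing along the homomorphism $\Z[\zeta]\to k$ with $\zeta\mapsto1$ gives the second inequality.

For (2), note that $\beta$ fixes the conjugacy class of every element of $Z_f$. A pseudo-Anosov braid fixing no puncture fixes only the conjugacy classes of the powers of $\partial$. So by Lemma~\ref{lem:coherent} it has exactly $\tau(\beta)$ coherent classes. Proposition~\ref{prop:deformed} and Lemma~\ref{lem:dim}, with $t=1$, give $\dim\HH^1(\hA,\hM_\beta)=\nu(\beta)+2\tau(\beta)$. Now apply Lemma~\ref{lem:upper}.
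\end{proof}

\section{Examples and Questions}\label{sec:examples}

We finish by evaluating the formulas on some families of braids, and by recording what remains open.

\subsection{Two-strand braids}

Let $\beta=\sigma_1^m\in B_2$ with $m\geq1$. Then $\nu(\beta)=2$ and $\FDTC(\beta)=m/2$. In characteristic zero, Theorem~\ref{thm:rank} gives dimension $2$ for $t\neq\pm1$, and dimension $2+2\lfloor(m-1)/2\rfloor$ for $t=-1$.

This can be checked by hand. The complex simplifies to $m+1$ copies of $K^2$ in consecutive degrees. The differential at one end has rank one. The other $m-1$ differentials each have a single entry that can be non-zero, and these entries are alternately $1-t$ and $1+t$. This gives the dimensions above. It also gives dimension $2m$ at $t=1$ in characteristic two, in agreement with~\cite{BH}.

\subsection{Dehn twists}

Let $\beta$ be the $m$th power of the Dehn twist about a curve enclosing $j$ punctures, where $m\neq0$ and $2\leq j\leq n$. The region inside the curve has index $1-j$ and the region outside has index $j-n$, so $\nu(\beta)=n$. The twisting annulus contains $|m|-1$ coherent classes, each with $m_f=j$. Hence for $t\neq1$ the dimension is $n+2(|m|-1)$ if $t^j=1$, and $n$ otherwise.

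For $j=n$ these are the powers of the full twist. For $j<n$ the fractional Dehn twist coefficient vanishes, but the twisting is still recorded, together with the number of strands involved.

\subsection{Alternating braids}

Let $\beta$ be an alternating braid on an odd number of strands, with non-split closure. By Roberts~\cite{Rob}, the quantum grading on $\AKh(\widehat\beta,n-2;\Z/2)$ determines the homological grading. So its dimension is the sum of the absolute values of the coefficients of its graded Euler characteristic. That sum is a lower bound for the dimension at every $q$. Therefore
\[\dim\AKh(\widehat\beta,n-2;\Z/2)=\nu(\beta),\]
and the first bound in Theorem~\ref{thm:classical} is attained. For instance, the braids $(\sigma_1\sigma_2^{-1})^m$ have fractional Dehn twist coefficient zero, and the dimension is $1+\operatorname{tr}\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^m$ for $m\geq1$.

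In general the Euler characteristic is far from determining the rank. If $\beta$ is a pseudo-Anosov braid in the kernel of the Burau representation, then all of its powers have the Euler characteristic of the trivial braid. By Corollary~\ref{cor:detect}, their generic ranks have positive exponential growth rate.

\subsection{Questions}

Over $k[t^{\pm1}]$, Theorem~\ref{thm:main} determines everything except the $(1-t)$-torsion. That torsion accounts for the gap in Theorem~\ref{thm:classical}. For example, the full twist on three strands has generic rank $3$, while its ordinary annular Khovanov homology has rank $7$ in this grading~\cite{BH}.

\begin{question}
Is there a formula for the $(1-t)$-torsion, and hence for $\AKh(\widehat\beta,n-2)$ itself, in terms of the Nielsen--Thurston normal form?
\end{question}

The proof of Lemma~\ref{lem:localize} applies to any flat graded deformation over $k[h]$, but the splitting over fixed point classes is special to the next to top grading.

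\begin{question}
What does $\qAKh(\widehat\beta,n-2j)$ record about the invariant sets of $j$ points of $\beta$, for $j\geq2$?
\end{question}

Finally, Binns and Hubbard ask about the next to top grading of annular instanton homology. Our results suggest a precise form of their question.

\begin{question}
Does the next to top grading of the annular instanton homology of a closed braid split over fixed point classes, as in Theorem~\ref{thm:main}?
\end{question}

\end{document}
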